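# The geometric Jacquet functor theorem by change of rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Emerton, Nadler and Vilonen proved that Beilinson–Bernstein localisation turns the Jacquet functor into a nearby cycles functor. We give a simpler proof of the full theorem, singular infinitesimal characters included. The two functors come from the same universal property, and extension of scalars preserves that property. No $V$-filtration has to be computed.

## 1. Introduction

### The theorem

We keep the setting of [ENV]. Let $(\mathfrak g,K)$ be the Harish-Chandra pair of a real reductive linear algebraic group. Let $\mathfrak l\oplus\mathfrak n$ be a complexified minimal parabolic subalgebra and $\bar{\mathfrak p}=\mathfrak l\oplus\bar{\mathfrak n}$ its opposite. The Iwasawa decomposition gives $\mathfrak g=\bar{\mathfrak p}+\mathfrak k$.

Let $\nu$ be a cocharacter of the split centre of the Levi factor that is positive on the roots in $\mathfrak n$, and put $h=d\nu(t\partial_t)$. The eigenvalues of $\operatorname{ad}h$ are integers. They are positive on $\mathfrak n$, zero on $\mathfrak l$, and negative on $\bar{\mathfrak n}$.

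Fix a weight $\lambda$. Write $U=U_\lambda$ for the quotient of $U(\mathfrak g)$ with central character $\chi_\lambda$, and $\mathcal D=\mathcal D_\lambda$ for the sheaf of twisted differential operators on the flag variety $X$. Let $\Gamma$ be the global sections functor and $\Delta=\mathcal D\otimes_U-$ the localisation functor.

The *Jacquet module* of a finitely generated $(U,K)$-module $M$ is the space of $\mathfrak n$-finite vectors in its $\bar{\mathfrak n}$-adic completion:
$$J(M)=\{v\in\varprojlim M/\bar{\mathfrak n}^kM\ :\ \mathfrak n^lv=0\text{ for some }l\}.$$

Define $a,p:\mathbb G_m\times X\to X$ by $a(t,x)=\nu(t)x$ and $p(t,x)=x$. Let $j:\mathbb G_m\times X\to\mathbb A^1\times X$ be the inclusion. The *geometric Jacquet functor* is
$$\Psi(\mathcal M)=\psi(j_*a^*\mathcal M),$$
where $\psi$ denotes nearby cycles along $t=0$, with all monodromy eigenvalues included.

**Theorem.**

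(i) *For every $\lambda$ and every finitely generated $(U,K)$-module $M$, there is a natural isomorphism $\Psi(\Delta M)\cong\Delta J(M)$.*

(ii) *For every dominant $\lambda$, regular or not, and every coherent $(\mathcal D,K)$-module $\mathcal M$, there is a natural isomorphism $\Gamma\Psi(\mathcal M)\cong J(\Gamma\mathcal M)$.*

This is [ENV, Theorem 1.1], where $\lambda$ is assumed dominant in both parts.

### Earlier proofs

The simplest earlier proof that I know is the original one. For (i), it builds a filtration on $M$ and uses it to write down a candidate for the $V$-filtration. It then verifies the axioms using Osborne's lemma and a variant of the Artin–Rees lemma for $U(\bar{\mathfrak n})$. For (ii), it must show that $\Psi$ preserves modules without global sections. To do so it reduces to irreducible modules, applies an intertwining functor, and uses Kashiwara's description of such modules as twisted pullbacks from partial flag varieties.

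Abe and Mieda [AM, §4] review the filtration argument and extend it to other parabolics. Chen and Yom Din [CY] express $\Psi$ as a composite of two averaging functors, and Chen, Gaitsgory and Yom Din [CGY] do the same for $J$. Where both apply, these results give a second route to the comparison. That route uses equivariant derived categories, the Matsuki correspondence and the long intertwining functor.

### What is new

The contribution is the proof, which also shows that (i) needs no dominance.

- One elementary lemma shows that the Jacquet module and nearby cycles both come from a *universal formal expansion*. Part (i) is then the adjunction between extension and restriction of scalars. We construct no candidate $V$-filtration. We use neither Osborne's lemma, nor Artin–Rees for $U(\bar{\mathfrak n})$, nor the exactness of $J$.
- The vanishing statement needed for (ii) follows directly from the exactness of $\Gamma$. Intertwining functors, partial flag varieties and Kashiwara's description are not needed.

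Beyond the definitions, we use only the three classical facts in §2. No result of [ENV] is used.

Several ideas have precedents. The link between Jacquet modules and asymptotic expansions is due to Casselman [Ca]. The description of $J(M)$ by generalised eigenspaces, reproved in Lemma 3, is well known; see [ENV, §2], [AM, §3] and, for more general algebras, [Gi, §5]. Arinkin [Ar] treats formal nearby cycles on a curve as a left adjoint, and so makes the stationary phase formula formal. Ben-Zvi and Ganev [BG] use the related principle that localisation commutes with passage to graded modules.

## 2. Three classical facts

Put $\theta=t\partial_t$, $\mathbb N=\{0,1,2,\dots\}$ and $\Sigma=\{\alpha\in\mathbb C:0\le\operatorname{Re}\alpha<1\}$. The set $\Sigma$ represents $\mathbb C/\mathbb Z$.

**(BB) Localisation** [BB]. We have $\Gamma\mathcal D=U$, and coherent $(\mathcal D,K)$-modules are regular holonomic. Suppose $\lambda$ is dominant. Then $\Gamma$ is exact on quasi-coherent $\mathcal D$-modules and sends coherent modules to finitely generated ones. Moreover, $M\to\Gamma\Delta M$ is an isomorphism for every $U$-module $M$.

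**(KM) The definition of nearby cycles** (Kashiwara and Malgrange; see [Ka], [MM]). Let $\mathcal F$ be a regular holonomic module over $\mathcal D_{\mathbb G_m}\boxtimes\mathcal D$. Then $p_*\mathcal F$ has a unique coherent $\mathcal D[t]\langle\theta\rangle$-submodule $\mathcal L$ such that

- $p_*\mathcal F=\bigcup_k t^{-k}\mathcal L$, and
- $\theta$ satisfies a nonzero polynomial on $\mathcal L/t\mathcal L$ whose roots lie in $\Sigma$.

The $t^k\mathcal L$ form the integer-indexed $V$-filtration, and $\psi(j_*\mathcal F)=\mathcal L/t\mathcal L$. Morphisms respect $\mathcal L$, and $\psi\circ j_*$ is exact. These statements are local on $X$, where $\mathcal D$ is locally untwisted.

**(HC) There is a nonzero polynomial $b$ with $b(h)\in\bar{\mathfrak n}U\mathfrak n$.** Indeed, each $\zeta\in Z(\mathfrak g)$ is congruent modulo $\bar{\mathfrak n}U(\mathfrak g)\mathfrak n$ to an element $\gamma(\zeta)\in Z(\mathfrak l)$. By Harish-Chandra's isomorphisms for $\mathfrak g$ and $\mathfrak l$, the algebra $Z(\mathfrak l)$ is finite over $\gamma(Z(\mathfrak g))$. So the elements $\gamma(\zeta)-\chi_\lambda(\zeta)$ generate an ideal of finite codimension in $Z(\mathfrak l)$. This ideal maps into $\bar{\mathfrak n}U\mathfrak n$, and it contains some $b(h)$ because $h\in Z(\mathfrak l)$.

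## 3. Universal expansions

Consider pairs $(R,e)$, where $R$ is a $\mathbb C$-algebra, $e\in R$, and
$$R=\bigoplus_{n\in\mathbb Z}R_n,\qquad R_n=\{r:[e,r]=nr\}.$$
For a space $Y$ on which $e$ acts, write $Y_\alpha$ for the generalised $\alpha$-eigenspace.

A *weight module* is an $R$-module $Y$ with $Y=\bigoplus_{\alpha\in\mathbb C}Y_\alpha$. Let $\widehat Y$ be the space of formal series $\sum y_\alpha$, with $y_\alpha\in Y_\alpha$, that are supported in $S+\mathbb N$ for some finite set $S\subset\mathbb C$ depending on the series. Since $R_nY_\alpha\subset Y_{\alpha+n}$, this is an $R$-module.

An *expansion* of an $R$-module $E$ is an $R$-linear map $c=\sum c_\alpha:E\to\widehat Y$, with $Y$ a weight module. It is *universal* if composition with $c$ gives a bijection
$$\operatorname{Hom}_R(Y,Y')\longrightarrow\operatorname{Hom}_R(E,\widehat{Y'})$$
for every weight module $Y'$. A universal expansion is unique up to unique isomorphism.

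**Lemma 1.** *Let $(R,e)$ and $(R',e')$ be two such pairs, and let $R\to R'$ be a homomorphism sending $e$ to $e'$. If $c:E\to\widehat Y$ is a universal expansion, then so is*
$$R'\otimes_RE\to\widehat{R'\otimes_RY},\qquad r\otimes x\mapsto r\sum_\alpha1\otimes c_\alpha(x).$$

*Proof.* For $r\in R'_n$ and $y\in Y_\alpha$, the element $r\otimes y$ has weight $\alpha+n$. So $R'\otimes_RY$ is a weight module. A weight module $Y'$ over $R'$ is also one over $R$, with the same $\widehat{Y'}$. Hence
$$\operatorname{Hom}_{R'}(R'\otimes_RY,Y')=\operatorname{Hom}_R(Y,Y')=\operatorname{Hom}_R(E,\widehat{Y'})=\operatorname{Hom}_{R'}(R'\otimes_RE,\widehat{Y'}).\qquad\square$$

**Lemma 2.** *Let $E$ be an $R$-module with $e$-stable subspaces $E^0\supset E^1\supset\cdots$. Assume:*

(a) *for all $r\in R$ and all $k$, we have $rE^l\subset E^k$ for large $l$;*

(b) *$e$ is locally finite on each $E/E^k$, and its eigenvalues on $E^k/E^{k+1}$ lie in $S+k+\mathbb N$ for a fixed finite set $S$;*

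(c) *$E^k\subset R_{\ge k}F$ for a fixed finite-dimensional subspace $F\subset E$.*

*Put $Y_\alpha=\varprojlim_k(E/E^k)_\alpha$. Then $Y=\bigoplus Y_\alpha$ is a weight module, and the projections $c_\alpha:E\to Y_\alpha$ form a universal expansion.*

*Proof.* By (b), for each $\alpha$ we have $Y_\alpha=(E/E^k)_\alpha$ once $k$ is large. In particular $c_\alpha$ is onto. By (a), each $r\in R_n$ induces maps $Y_\alpha\to Y_{\alpha+n}$ with $rc_\alpha=c_{\alpha+n}r$. These maps make $Y$ a weight module.

The image of $x\in E$ in $E/E^0$ involves finitely many weights. Any other $\alpha$ with $c_\alpha(x)\ne0$ is an eigenvalue on some $E^0/E^k$, so it lies in $S+\mathbb N$. Thus $c$ is an expansion.

Let $\varphi:E\to\widehat{Y'}$ be any expansion. Choose a finite set $S'$ such that $\varphi(F)$ is supported in $S'+\mathbb N$. By (c), $\varphi(E^k)$ is supported in $S'+k+\mathbb N$. So, for fixed $\alpha$ and large $k$, the map $\varphi_\alpha$ kills $E^k$. Since it commutes with $e$, it also kills $(E/E^k)_\beta$ for $\beta\neq\alpha$. Hence $\varphi_\alpha=f_\alpha c_\alpha$ for a unique linear map $f_\alpha:Y_\alpha\to Y'_\alpha$. The map $\bigoplus f_\alpha$ is $R$-linear because, for $r\in R_n$,
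$$f_{\alpha+n}\,r\,c_\alpha=\varphi_{\alpha+n}\,r=r\,\varphi_\alpha=r\,f_\alpha\,c_\alpha.\qquad\square$$

## 4. Both functors come from universal expansions

From now on take
$$R=U[z],\qquad e=z-h,$$
with $z$ a central variable. We regard $U$-modules as $R$-modules on which $z$ acts by zero. Note that $\bar{\mathfrak n}$ has degrees $\ge1$, $\mathfrak l$ has degree $0$, and $\mathfrak n$ has degrees $\le-1$.

**Lemma 3.** *Let $M$ be a finitely generated $(U,K)$-module. Then $J(M)$ is a weight module and $\widehat{J(M)}=\varprojlim M/\bar{\mathfrak n}^kM$. The canonical map $M\to\widehat{J(M)}$, written $m\mapsto\sum m_\alpha$, is a universal expansion.*

*Proof.* We check the hypotheses of Lemma 2 for $E^k=\bar{\mathfrak n}^kM$.

(a) Choose $d$ with $(\operatorname{ad}\bar{\mathfrak n})^{d+1}\mathfrak g=0$. Commuting $\xi\in\mathfrak g$ to the right gives $\xi E^{k+d}\subset E^k$.

(b) By (HC), $b(-e)$ kills $M/\bar{\mathfrak n}M$. Let $S$ be the set of negatives of the roots of $b$. The space $E^k/E^{k+1}$ is an $h$-equivariant quotient of $\bar{\mathfrak n}^{\otimes k}\otimes M/\bar{\mathfrak n}M$. So $e$ satisfies a polynomial on it with roots in $S+k+\mathbb N$.

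(c) Let $F$ be a finite-dimensional $K$-stable generating subspace. Since $\mathfrak g=\bar{\mathfrak p}+\mathfrak k$, we have $M=U(\bar{\mathfrak p})F$. Hence $E^k\subset R_{\ge k}F$.

We obtain a universal expansion $M\to\widehat Y$, with the weights of $Y$ in $S+\mathbb N$. Each $M/E^k$ has finitely many weights, so $\varprojlim M/E^k=\prod Y_\alpha=\widehat Y$. Since $\mathfrak n$ lowers weights, $Y\subset J(M)$.

Conversely, let $J_k\subset\widehat Y$ be the subspace killed by $\mathfrak n^k$. By (HC), $b(h)$ kills $J_1$. The quotient $J_{k+1}/J_k$ embeds $h$-equivariantly in $\operatorname{Hom}(\mathfrak n^{\otimes k},J_1)$. So $h$ satisfies a nonzero polynomial on each $J_k$. Elements of $J_k$ therefore have finitely many nonzero components, and $J(M)\subset Y$. $\square$

For an affine open set $W\subset X$, put
$$B=\mathcal D(W)[t,t^{-1}]\langle\theta\rangle .$$
Then $(B,\theta)$ is a pair as in §3, with $B_n=t^n\mathcal D(W)[\theta]$.

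**Lemma 4.** *Let $\mathcal F$ be as in (KM). The $B$-module $E=\mathcal F(\mathbb G_m\times W)$ has a universal expansion $c:E\to\widehat Y$. The map $\sum_{\alpha\in\Sigma}c_\alpha$ induces an isomorphism of $\mathcal D(W)$-modules*
$$\psi(j_*\mathcal F)(W)\xrightarrow{\ \sim\ }Y/(t-1)Y.$$

*Proof.* Put $L=\mathcal L(W)$ and apply Lemma 2 with $E^k=t^kL$. Condition (a) holds because $B_nt^kL\subset t^{n+k}L$. Condition (b) follows from (KM) and the identity $\theta t^k=t^k(\theta+k)$ for $k\in\mathbb Z$. Condition (c) holds because $L$ is finitely generated over $B_{\ge0}$.

The weights of $t^kL/t^{k+1}L$ lie in $\Sigma+k$, and these sets are disjoint. Hence $\psi(j_*\mathcal F)(W)=L/tL$ maps isomorphically to $\bigoplus_{\alpha\in\Sigma}Y_\alpha$. This sum maps isomorphically to $Y/(t-1)Y$, because each $t:Y_\alpha\to Y_{\alpha+1}$ is bijective. Both maps are $\mathcal D(W)$-linear, since $\mathcal D(W)$ commutes with $t$ and $\theta$. $\square$

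## 5. Proof of the theorem

### Part (i)

We first observe that $a^*\Delta$ is an extension of scalars. Put $\widetilde{\mathcal D}=\mathcal D_{\mathbb G_m}\boxtimes\mathcal D$, and let $M'$ be any $U$-module. Since $\mathcal O_{\mathbb G_m}=\mathcal D_{\mathbb G_m}/\mathcal D_{\mathbb G_m}\theta$, we have $p^*\Delta M'=\widetilde{\mathcal D}\otimes_RM'$, where $U$ maps to $\mathcal D$ as usual and $z\mapsto\theta$.

Now $a=p\circ\sigma$ for the automorphism $\sigma(t,x)=(t,\nu(t)x)$. The group acts on functions by $(gf)(x)=f(g^{-1}x)$, so $\sigma^*$ is the operator $\nu(t)^{-1}$. By transport of structure, $a^*\Delta M'=\widetilde{\mathcal D}\otimes_{R,\mu}M'$, where
$$\mu(\xi)=\nu(t)^{-1}\xi\,\nu(t)=t^{-n}\xi\quad(\xi\in\mathfrak g,\ [h,\xi]=n\xi),\qquad \mu(z)=\nu(t)^{-1}\theta\,\nu(t)=\theta+h.$$
(For twisted operators, make the same computation on the base affine space. There $\sigma$ commutes with the torus action that defines the twist.) Taking sections over the affine open set $\mathbb G_m\times W$ gives
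$$(a^*\Delta M')(\mathbb G_m\times W)=B\otimes_RM'.\tag{1}$$
Since $a(1,x)=x$, setting $t=1$ gives
$$(B\otimes_RM')/(t-1)(B\otimes_RM')=(\Delta M')(W).\tag{2}$$

The key point is that
$$\mu(e)=\mu(z)-\mu(h)=\theta .$$
So Lemmas 1 and 3 show that $B\otimes_RM\to\widehat Y$, with $Y=B\otimes_RJ(M)$, is the universal expansion of $B\otimes_RM$. Apply Lemma 4 to $\mathcal F=a^*\Delta M$, using (1) for $M$ and (2) for $J(M)$. We get
$$\Psi(\Delta M)(W)\;\cong\;Y/(t-1)Y\;=\;(\Delta J(M))(W).$$

It remains to glue these isomorphisms. Since $\theta=\mu(z)-h$ and $zM=0$, the module $B\otimes_RM$ is spanned by the elements $t^kQ\otimes m$ with $Q\in\mathcal D(W)$. By the formulas in Lemmas 1 and 4, our isomorphism is induced by the restriction to $\mathcal L(W)$ of the map
$$t^kQ\otimes m\ \longmapsto\ \sum_{\alpha\in\Sigma}Q\otimes m_{\alpha-k}.$$
The sum is finite, because the expansion of $m$ is supported in finitely many cosets of $\mathbb Z$. This formula commutes with restriction to smaller $W$ and with morphisms of $M$. So the local isomorphisms glue to a natural isomorphism $\Psi(\Delta M)\cong\Delta J(M)$. $\square$

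### Part (ii)

Let $\lambda$ be dominant, and let $\mathcal N$ be a coherent $(\mathcal D,K)$-module with $\Gamma\mathcal N=0$. Since $\sigma$ is an automorphism,
$$\Gamma(p_*a^*\mathcal N)\cong\Gamma(\mathbb G_m\times X,\,p^*\mathcal N)=\mathbb C[t,t^{-1}]\otimes\Gamma\mathcal N=0.$$
By definition, $\Psi(\mathcal N)=\mathcal L/t\mathcal L$ is a subquotient of $p_*a^*\mathcal N$ in the category of quasi-coherent $\mathcal D$-modules. As $\Gamma$ is exact on that category, $\Gamma\Psi(\mathcal N)=0$.

By (BB), the kernel and cokernel of $\Delta\Gamma\mathcal M\to\mathcal M$ are coherent $(\mathcal D,K)$-modules without global sections. The exact functor $\Gamma\Psi$ therefore turns this map into an isomorphism. Using (i) and (BB), we conclude that
$$\Gamma\Psi(\mathcal M)\;\cong\;\Gamma\Psi(\Delta\Gamma\mathcal M)\;\cong\;\Gamma\Delta J(\Gamma\mathcal M)\;\cong\;J(\Gamma\mathcal M).\qquad\square$$

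**Remark on signs.** Our formulas give $\theta(1\otimes m)=-1\otimes hm$. The action formulas displayed in §4 of the arXiv version of [ENV] differ from ours by $t\mapsto t^{-1}$. Our signs are the ones for which the filtration $\bigoplus_kt^kF_{k-\alpha}(M)$ used there has $\theta$-eigenvalue $\alpha$ on its $\alpha$-th graded piece.

## References

[AM] N. Abe and Y. Mieda, *Jacquet functor and De Concini–Procesi compactification*, arXiv:1110.4177.

[Ar] D. Arinkin, *Fourier transform and middle convolution for irregular $\mathcal D$-modules*, arXiv:0808.0699.

[BB] A. Beilinson and J. Bernstein, *Localisation de $\mathfrak g$-modules*, C. R. Acad. Sci. Paris Sér. I Math. 292 (1981), 15–18.

[BG] D. Ben-Zvi and I. Ganev, *Wonderful asymptotics of matrix coefficient $D$-modules*, arXiv:1901.01226.

[Ca] W. Casselman, *Jacquet modules for real reductive groups*, Proceedings of the International Congress of Mathematicians (Helsinki, 1978).

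[CGY] T.-H. Chen, D. Gaitsgory and A. Yom Din, *On the Casselman–Jacquet functor*, Proc. Sympos. Pure Math. 101 (2019); arXiv:1708.04046.

[CY] T.-H. Chen and A. Yom Din, *A formula for the geometric Jacquet functor and its character sheaf analogue*, Geom. Funct. Anal. 27 (2017), 772–797.

[ENV] M. Emerton, D. Nadler and K. Vilonen, *A geometric Jacquet functor*, Duke Math. J. 125 (2004), 267–278; arXiv:math/0311339.

[Gi] V. Ginzburg, *On primitive ideals*, arXiv:math/0202079.

[Ka] M. Kashiwara, *Vanishing cycle sheaves and holonomic systems of differential equations*, Lecture Notes in Math. 1016, Springer, 1983, 134–142.

[MM] P. Maisonobe and Z. Mebkhout, *Le théorème de comparaison pour les cycles évanescents*, in *Éléments de la théorie des systèmes différentiels géométriques*, Sémin. Congr. 8, Soc. Math. France, 2004.
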